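# An elementary proof that there is no Diophantine D(−1)-quadruple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonciocat, Cipu and Mignotte proved that there are no four distinct positive integers such that the product of any two is one more than a square. Their proof uses linear forms in logarithms and extensive computation. We give a short elementary proof that needs neither.

## 1. Introduction

A *$D(N)$-quadruple* is a set of four positive integers such that the product of any two distinct elements, increased by $N$, is a perfect square.

**Theorem.** *There is no $D(-1)$-quadruple.*

### Previous results

Let $a<b<c<d$ be a hypothetical $D(-1)$-quadruple. Dujella and Fuchs [7] proved that $a=1$. Dujella, Filipin and Fuchs [6] bounded $d$ effectively, and much sharper bounds on $c$ followed in [2, 8].

The theorem was proved by Bonciocat, Cipu and Mignotte [3], and I know of no other proof. Theirs builds on all the papers just cited, and hence on the hypergeometric method. It also uses bounds of Aleksentsev and Matveev for linear forms in three logarithms, Baker–Davenport reduction, and large computer searches.

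Elementary proofs were known in special cases. For example, Brown [4] used Baker's method to show that $\{1,2,5\}$ cannot be extended, and Walsh [12] and Kihel [9] later proved this by elementary means.

### What is new

The new contribution is an elementary, computer-free proof of the full theorem. It assumes no earlier result on Diophantine tuples, not even that $a=1$. Beyond basic algebra, it uses four textbook facts:

- quadratic reciprocity for the Jacobi symbol;
- the parametrization of primitive Pythagorean triples;
- the positive solutions of a Pell equation are the powers of the least one;
- Fermat's theorem that $X^4-Y^4=Z^2$ has no solution in positive integers [11, Ch. 4].

The idea is as follows. A minimal quadruple has the form $\{1,\,r^2+1,\,s^2+1,\,x^2+1\}$, and it gives three Pell exponents $l,m,n$. Earlier work compares the sizes of these exponents. We compare their *2-adic valuations*, using the factorization
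$$x^2=W(sy+rz),$$
in which $W$ is a term of a Pell sequence. The comparison shows that a certain factor of $W$ is coprime to its cofactor in $x^2$, and so is a square. This factor is itself a term of a Pell sequence, and squares in such sequences are rare enough to give a contradiction.

### Credit for ingredients

Lemma 4 and Step 1 are a version, for a minimal counterexample, of the standard reduction in [6, 7]. A descent like that in Lemma 5 is used in [10]. Lemma 2 is a Jacobi symbol argument of Cohn [5]. Lemma 3 is a weak form of the Ljunggren–Cohn theorem on $X^4-DY^2=1$ (see [5]), which we prove directly. Reducing simultaneous Pell equations to squares in Pell sequences has precedents in [1, 12].

## 2. Pell sequences and their squares

Write $v$ for the 2-adic valuation. For $k\in\mathbb Z$, let $T_k\in\mathbb Z[X]$ be the Chebyshev polynomial, defined by $T_k(\cosh\theta)=\cosh k\theta$. Then
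$$T_{jk}=T_j\circ T_k,\qquad T_{k+j}+T_{k-j}=2T_jT_k,\qquad T_k(1)=1,\qquad T_k(-X)=(-1)^kT_k(X).$$

For a positive integer $h$ and $k\in\mathbb Z$, define integers $P_k=P_k(h)$ and $Q_k=Q_k(h)$ by
$$\bigl(h+\sqrt{h^2+1}\bigr)^k=P_k+Q_k\sqrt{h^2+1}.$$
They satisfy
$$P_k^2-(h^2+1)Q_k^2=(-1)^k,\qquad P_{2k}=2P_k^2-(-1)^k=T_k(2h^2+1),\qquad Q_{2k}=2P_kQ_k. \tag{1}$$
In particular, $P_{2k}$ is positive and $P_{2k}\equiv1\pmod{2h^2}$. Also $P_{-2k}=P_{2k}$ and $Q_{-2k}=-Q_{2k}$.

**Lemma 1.** *Let $j,k$ be nonzero integers.*

*(a) $v(Q_{2k}(h))=1+v(h)+v(k)$.*

*(b) If $hk$ is even, then $P_{2k}(h)\equiv1\pmod 4$.*

*(c) If $p$ is an odd prime, $A\in\mathbb Z$, and $T_j(A)\equiv T_k(A)\equiv-1\pmod p$, then $v(j)=v(k)$.*

*Proof.* (a) We have $Q_{2k}=2hu_k$, where $u_0=0$, $u_1=1$ and $u_{k+1}=(4h^2+2)u_k-u_{k-1}$. So $u_k\equiv k\pmod 2$, which settles odd $k$. The general case follows from $Q_{4k}=2P_{2k}Q_{2k}$, because $P_{2k}$ is odd.

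(b) If $h$ is even, use $P_{2k}\equiv1\pmod{2h^2}$. If $k$ is even, use $P_{2k}=2P_k^2-1$ with $P_k$ odd.

(c) Let $L=\operatorname{lcm}(j,k)$. Modulo $p$, the number $T_L(A)$ is congruent to both $(-1)^{L/j}$ and $(-1)^{L/k}$. So the coprime integers $L/j$ and $L/k$ have the same parity, and both are odd. ∎

**Lemma 2.** *Let $A$ and $k$ be odd positive integers. If $T_k(A)$ is a square, then $A$ is a square.*

*Proof.* For odd $j$, put $E_j=T_j(A)/A$. This is a positive integer, and $E_{-j}=E_j$. From $E_{-1}=E_1=1$ and $E_{j+2}=(4A^2-2)E_j-E_{j-2}$, induction gives
$$E_j\equiv1\pmod4,\qquad E_j\equiv(-1)^{(j-1)/2}j\pmod A.$$

We claim that the Jacobi symbol $\left(\frac{E_i}{E_j}\right)$ equals $1$ for coprime odd positive $i,j$. This is clear for $i=j=1$. By reciprocity the symbol is symmetric in $i$ and $j$, so suppose $i>j$. The identity $E_i+E_{i-2j}=2T_{i-j}(A)E_j$ and the congruence $E_j\equiv 1\pmod 4$ give
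$$\left(\frac{E_i}{E_j}\right)=\left(\frac{E_{|i-2j|}}{E_j}\right).$$
Since $|i-2j|<i$, the claim follows by induction on $i+j$.

Now suppose that $AE_k$ is a square. For every positive $j\equiv1\pmod4$ coprime to $Ak$, the number $E_j$ is coprime to $AE_k$, and
$$1=\left(\frac{AE_k}{E_j}\right)=\left(\frac{A}{E_j}\right)=\left(\frac{E_j}{A}\right)=\left(\frac jA\right).$$
Such $j$ represent all invertible classes modulo $A$. So the Jacobi symbol modulo $A$ is trivial, and $A$ is a square. ∎

**Lemma 3.** *Let $n$ be even and positive, and suppose that $P_n(h)$ is a square. Then $n=2k$ with $k$ odd, and every prime factor of $k$ exceeds $h^2$.*

*Proof.* We first note that, for positive integers $X,Y$,
$$X^4-2Y^2=\pm1\quad\Longrightarrow\quad X=Y=1. \tag{2}$$
Indeed, $X$ is odd. With the plus sign, $Y^2=(X^2-1)\cdot\frac{X^2+1}2$ is a product of coprime factors. Then $X^2-1$ is a positive square, which is impossible. With the minus sign, $Y^4-X^4=\bigl(\frac{X^4-1}2\bigr)^2$, and Fermat's theorem gives $X=1$.

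*Suppose that $4\mid n$.* Write $P_n=w^2$ with $w>0$, and put $u=P_{n/2}>1$. By (1), $w^2=2u^2-1$ and $u=2P_{n/4}^2\pm1$. So $\bigl(\frac{w-1}2,\frac{w+1}2,u\bigr)$ is a primitive Pythagorean triple whose legs differ by $1$. Hence there are coprime integers $\alpha>\beta>0$ with
$$u=\alpha^2+\beta^2,\qquad \delta:=\alpha^2-\beta^2-2\alpha\beta=\pm1.$$
The square $P_{n/4}^2$ therefore equals one of
$$\frac{u+\delta}2=\alpha(\alpha-\beta),\qquad \frac{u-\delta}2=\beta(\alpha+\beta).$$
In the first case, $\alpha$ and $\alpha-\beta$ are squares. Since $(\alpha-\beta)^2-2\beta^2=\delta$, (2) gives $\alpha-\beta=\beta=1$. Then $\alpha=2$, which is not a square. In the second case, $\alpha+\beta$ is a square. Since $(\alpha+\beta)^2-2\alpha^2=-\delta$, (2) gives $\alpha+\beta=1$, which is absurd.

*So $n=2k$ with $k$ odd.* Let $q$ be a prime factor of $k$. We have $P_n=T_{k/q}(P_{2q})$ and $P_{2q}=T_q(P_2)$. Two applications of Lemma 2 give positive integers $w_1,w_0$ with
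$$P_{2q}=2P_q^2+1=w_1^2,\qquad P_2=2h^2+1=w_0^2.$$
In particular, $w_0$ is odd and $h$ is even. For odd $j\ge1$, define
$$F_j(X)=\sum_{i=0}^{(j-1)/2}\binom j{2i+1}X^i(X+1)^{(j-1)/2-i},\qquad\text{so that } F_j(0)=j.$$
By the binomial theorem, $P_q=hF$ with $F=F_q(h^2)$. As $F\equiv q\pmod{h^2}$, the integer $F$ is odd.

The pair $(w_1,F)$ solves the Pell equation $X^2-2h^2Y^2=1$, whose least positive solution is $(w_0,1)$. So $w_1+Fh\sqrt2=(w_0+h\sqrt2)^j$ for some $j\geq1$, and
$$F=\sum_{0\le i\le (j-1)/2}\binom j{2i+1}(2h^2)^i\,w_0^{\,j-1-2i}.$$
Reducing modulo $2$ shows that $j$ is odd. Since $w_0^2=2h^2+1$, the last equation then reads
$$F_q(h^2)=F_j(2h^2).$$
This gives $q\equiv j\pmod{h^2}$. It also gives $j<q$, because $j\ge q\ge3$ would imply $F_j(2h^2)\ge F_q(2h^2)>F_q(h^2)$. Hence $q\ge j+h^2>h^2$. ∎

## 3. Two descents

**Lemma 4.** *Let $a,c,s$ be positive integers with $a<c$ and $ac=s^2+1$. Let $x,z$ be integers with $z>0$ and $az^2-cx^2=c-a$. Then this equation has an integer solution $(x_0,z_0)$ with $0<z_0<c$ such that, for some $k\in\mathbb Z$,*
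$$z=z_0P_{2k}(s)+cx_0Q_{2k}(s),\qquad x=x_0P_{2k}(s)+az_0Q_{2k}(s).$$
*Moreover, $z\equiv(-1)^kz_0\pmod{2c}$ and $x\equiv(-1)^kx_0\pmod{2a}$.*

*Proof.* Put $\varepsilon=s+\sqrt{ac}$, so that $\varepsilon+\varepsilon^{-1}=2\sqrt{ac}$. The numbers $z\sqrt a\pm x\sqrt c$ are positive, with product $c-a$. For each $k$, the relations
$$z_0\sqrt a\pm x_0\sqrt c=(z\sqrt a\pm x\sqrt c)\,\varepsilon^{\mp2k}$$
define an integer solution $(x_0,z_0)$ satisfying the displayed formulas for $z$ and $x$.

Choose $k$ so that $\xi=(z_0\sqrt a+x_0\sqrt c)/\sqrt{c-a}$ lies in $[\varepsilon^{-1},\varepsilon]$. Then
$$0<2z_0\sqrt a=\sqrt{c-a}\,(\xi+\xi^{-1})\le2\sqrt{ac(c-a)},$$
so $0<z_0<c$. The congruences hold because $Q_{2k}(s)$ is even and $P_{2k}(s)=T_k(2ac-1)\equiv(-1)^k\pmod{2ac}$. ∎

**Lemma 5.** *Let $r,s,t$ be nonnegative integers with $t^2=r^2+s^2+r^2s^2>0$, and let $g=\gcd(r,s)$. Then $2g^2$ divides $r$ or $s$.*

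*Proof.* We use induction on $r+s$. The case $rs=0$ is trivial, so by symmetry assume $0<r\le s$. Put
$$s'=(2r^2+1)s-2rt,\qquad t'=(2r^2+1)t-2r(r^2+1)s.$$
Then $t'^2-(r^2+1)s'^2=t^2-(r^2+1)s^2=r^2$, so $(r,|s'|,|t'|)$ also satisfies the hypothesis. We have
$$r^4s^2<r^2t^2=r^4+r^2(r^2+1)s^2<(r^2+1)^2s^2.$$
Thus $r^2s<rt<(r^2+1)s$, which says that $|s'|<s$.

Since $g$ divides $r$ and $t$, we have $s'\equiv s\pmod{2rg}$. Hence $\gcd(r,s')=g$ and $s'\equiv s\pmod{2g^2}$. The induction hypothesis now gives the result. ∎

## 4. Proof of the theorem

Suppose that $a<b<c<d$ is a $D(-1)$-quadruple with $d$ as small as possible. Write
$$ab-1=r^2,\quad ac-1=s^2,\quad bc-1=t^2,\quad ad-1=x^2,\quad bd-1=y^2,\quad cd-1=z^2,$$
with $r,s,t,x,y,z$ positive. In Step 1 we may change the sign of $y$.

### Step 1. Three Pell exponents and a factorization

Apply Lemma 4 to the equations
$$az^2-cx^2=c-a,\qquad bz^2-cy^2=c-b.$$
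We obtain solutions $(x_0,z_0)$ and $(y_1,z_1)$, with exponents $m$ and $n$ respectively. They satisfy
$$(-1)^mz_0\equiv z\equiv(-1)^nz_1\pmod{2c},\qquad 0<z_0,z_1<c.$$
Hence $z_0=z_1$. Since $z_0^2\equiv z^2\equiv-1\pmod c$, the number $d_0=(z_0^2+1)/c$ is an integer, and $0<d_0<c$. The two equations give
$$ad_0-1=x_0^2,\qquad bd_0-1=y_1^2,\qquad cd_0-1=z_0^2.$$

By the minimality of $d$, the set $\{a,b,c,d_0\}$ cannot have four elements. So $d_0\in\{a,b\}$, and $d_0^2-1$ is a square. Therefore $d_0=a=1$, and so $x_0=0$, $z_0=s$ and $y_1=\pm r$. We now have
$$b=r^2+1,\qquad c=s^2+1,\qquad t^2=r^2+s^2+r^2s^2,\qquad 0<r<s<t.$$

If $y_1=-r$, replace $(y,y_1,n)$ by $(-y,-y_1,-n)$. With $V=P_{2n}(t)$ and $W=Q_{2n}(t)$, we then have in either case
$$z=sV+crW,\qquad y=rV+bsW,\qquad y\equiv(-1)^nr\pmod{2b}. \tag{3}$$

Next apply Lemma 4 to $|y|^2-bx^2=b-1$. We obtain a solution $(x_2,y_2)$ and an exponent $l$, with $0<y_2<b$ and $|y|\equiv(-1)^ly_2\pmod{2b}$. Since also $0<r<b$, comparison with (3) shows that $y_2=r$ and that $y$ has sign $(-1)^{l+n}$. It follows that $x_2=0$. Altogether,
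$$x=rQ_{2l}(r)=sQ_{2m}(s), \tag{4}$$
$$y=rY,\quad z=sZ,\qquad\text{where}\quad Y=(-1)^{l+n}P_{2l}(r),\quad Z=P_{2m}(s). \tag{5}$$

Note that $bs^2-cr^2=s^2-r^2$. So (3) gives $sy-rz=(s^2-r^2)W$. On the other hand, $y^2=bx^2+r^2$ and $z^2=cx^2+s^2$ give $s^2y^2-r^2z^2=(s^2-r^2)x^2$. We obtain the two key identities
$$(s^2-r^2)W=rs(Y-Z), \tag{6}$$
$$x^2=W(sy+rz)=rsW(Y+Z). \tag{7}$$
Since $x\ne0$, equations (4) and (7) show that $l,m,n$ are nonzero.

### Step 2. Comparing 2-adic valuations

**Claim.** *The exponent $n$ is even, and $v(n)$ differs from both $v(l)$ and $v(m)$. Moreover, $4\mid n$ or $v(r)>v(s)$.*

Let $\mu$ be the smaller and $\lambda$ the larger of $v(r),v(s)$. Lemma 5 gives $\lambda>2\mu$. Hence $v(t)=\mu$ and $v(s^2-r^2)=2\mu$. By Lemma 1(a),
$$v(W)=1+\mu+v(n).$$
Put $e=v(x)-1$. By (4) and Lemma 1(a),
$$e=2v(r)+v(l)=2v(s)+v(m). \tag{8}$$
Thus $e\ge2\lambda\ge2$ and $\{v(l),v(m)\}=\{e-2\lambda,\ e-2\mu\}$. By (8), both $rl$ and $sm$ are even, so Lemma 1(b) gives $|Y|\equiv Z\equiv1\pmod4$.

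*Case $y>0$.* Here $v(Y+Z)=1$. Taking valuations in (7) gives
$$2e+2=(\lambda+\mu)+(1+\mu+v(n))+1.$$
Therefore
$$v(n)=(e-2\mu)+(e-\lambda)>e-2\mu=\max\{v(l),v(m)\}\ge2,$$
and the claim holds.

*Case $y<0$.* Here $v(Y-Z)=1$. Taking valuations in (6) gives
$$2\mu+(1+\mu+v(n))=(\lambda+\mu)+1.$$
So $v(n)=\lambda-2\mu>0$, and $n$ is even. As $y$ has sign $(-1)^{l+n}$, the exponent $l$ is odd. Then (8) reads $2v(r)=e\geq 2\lambda$. So $v(r)=\lambda>v(s)$ and $e=2\lambda$. Hence
$$v(l)=0<v(n)=\lambda-2\mu<2\lambda-2\mu=v(m),$$
and the claim holds again.

### Step 3. The number $P_n(t)$ is coprime to $rs$ and is a square

Put $P=P_n(t)$, $Q=Q_n(t)$ and $A=2t^2+1$. Since $n$ is even, (1) shows that $P$ is positive, odd and coprime to $Q$, and that
$$V=T_n(A)=T_n(-A)=2P^2-1,\qquad W=2PQ.$$

Let $p$ be a prime factor of $P$, and work modulo $p$. We have $V\equiv-1$ and $W\equiv0$, so (3) gives
$$y\equiv-r,\qquad z\equiv-s.$$
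Also $p\nmid t$, because $t$ divides $V-1$ and $p$ is odd.

- Suppose $p\mid r$. Then $s^2\equiv t^2\not\equiv0$, so (5) gives $T_m(A)\equiv Z\equiv-1\equiv T_n(A)$. By Lemma 1(c), $v(m)=v(n)$, contrary to Step 2.
- Suppose $p\mid s$. Then $r^2\equiv t^2\not\equiv0$, so (5) gives $T_l(-A)\equiv Y\equiv-1\equiv T_n(-A)$. By Lemma 1(c), $v(l)=v(n)$, contrary to Step 2.

So $P$ is coprime to $rs$. It is therefore coprime to $sy+rz$, which is congruent to $-2rs$ modulo each prime factor of $P$. By (7),
$$x^2=P\cdot 2Q(sy+rz),$$
and the two factors are coprime. Hence $P$ is a square.

### Step 4. The contradiction

By Lemma 3, $|n|=2k$, where $k$ is odd and every prime factor of $k$ exceeds $t^2$. In particular $4\nmid n$, so Step 2 gives $v(r)>v(s)$.

Let $g=\gcd(r,s)$. As $v(g)=v(s)$, the number $2g^2$ does not divide $s$. By Lemma 5, it divides $r$. The integer $s/g>1$ is coprime to $r/g$, which is a multiple of $2g$. So $s/g$ is coprime to $2r$, and we can choose a prime $p$ with
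$$p\mid s,\qquad p\nmid 2r.$$
Since $t^2\equiv r^2\pmod p$, we have $p\nmid 2t$.

By (6), $p$ divides $W=2PQ$, and by Step 3 it does not divide $P$. So $p\mid Q$, and (1) gives $P\equiv\pm1\pmod p$.

Consider the unit $\varepsilon=t+\sqrt{t^2+1}$ of the ring $R=\mathbb Z[\sqrt{t^2+1}]/(p)$, which has $p^2$ elements. We have just shown that $\varepsilon^{2k}=\pm1$ in $R$. As $k$ is odd, $(\pm\varepsilon^2)^k=1$ with the same sign.

The group $R^\times$ has order less than $p^2\le s^2<t^2$, so its order is coprime to $k$. Therefore $\varepsilon^2=\pm1$ in $R$. But
$$\varepsilon^2=2t^2+1+2t\sqrt{t^2+1},$$
so $p\mid 2t$. This contradiction proves the theorem. ∎

As in [3], the theorem has the following consequence.

**Corollary.** *There is no $D(-4)$-quadruple.*

*Proof.* In a $D(-4)$-quadruple, the product of any two elements is $4$, $5$, $8$ or $13$ modulo $16$. Three odd elements $a,b,c$ would give $(abc)^2\equiv5^3\equiv5\pmod8$, so at least two elements are even. If some element were odd, these two would be multiples of $4$, and their product would be $0$ modulo $16$. So all four elements are even, and halving them gives a $D(-1)$-quadruple. ∎
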